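\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\kl}{\mathrm{kl}}
\newcommand{\Kinf}{\mathcal{K}_{\inf}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\unu}{\underline{\nu}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{One Round at a Time: \\ Bandit Lower Bounds from the Concavity of the Logarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Lai--Robbins and Burnetas--Katehakis lower bound for arbitrary bandit models, in the form stated by Garivier, M\'enard and Stoltz. The proof starts from the definition of the Kullback-Leibler divergence, and its only tool is the concavity of the logarithm. It needs no chain rule, no data-processing inequality and no estimate on Bernoulli divergences. The same argument yields their fundamental inequality and their non-asymptotic bounds for the linear and logarithmic phases, with equal or better constants.
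\end{abstract}

\section{Introduction.}

A strategy that performs well on all bandit problems of a model must pull each suboptimal arm at least about $(\ln T)/\Kinf$ times in $T$ rounds, where $\Kinf$ is the divergence needed to turn that arm into the best one. This result goes back to Lai and Robbins~\cite{LR} and Burnetas and Katehakis~\cite{BK}. Garivier, M\'enard and Stoltz~\cite{GMS} deduced it, with no condition on the model, from a single information-theoretic inequality. They used the same inequality to show that a linear phase precedes the logarithmic one.

\paragraph{First contribution: an elementary proof of the general lower bound.}
We take \cite[Theorem~1]{GMS} as the main theorem and prove it in full generality, without calling on any theorem of information theory. The idea is to look at the random variable
\[
G = 1 + \mbox{number of pulls of the other arms}\,.
\]
When the arm of interest is suboptimal, $\ln G$ is close to $\ln T$. When that arm is made optimal, the logarithm of the expectation of $G$ is $o(\ln T)$. Jensen's inequality shows that each pull of the arm accounts for at most one Kullback-Leibler divergence of this difference. The complete argument consists of the proofs of Lemma~\ref{lm:log} and Theorem~\ref{th:main}.

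\paragraph{Second contribution: the same proof for the other bounds.}
Changing $G$ gives the fundamental inequality of~\cite{GMS} and their Theorems~2--5. The bounds for the linear phase then need neither Pinsker's inequality nor its local refinement, and two of them become slightly sharper.

\subsection{Setting.}

We keep the setting of~\cite{GMS}. A model $\cD$ is any set of distributions over $\R$ that have an expectation. A bandit problem in $\cD$ is a tuple $\unu = (\nu_1,\ldots,\nu_K)$ of elements of $\cD$. We write $\mu_a = E(\nu_a)$ for the expectation of arm $a$, and set $\mu^\star = \max_a \mu_a$ and $\Delta_a = \mu^\star - \mu_a$. Arm $a$ is optimal if $\Delta_a = 0$, and suboptimal otherwise.

\paragraph{Strategies.}
The information available after round $t$ is $I_t = (U_0, Y_1, U_1, \ldots, Y_t, U_t)$, where the $Y_s$ are the rewards and the $U_s$ serve for randomization. A strategy $\psi = (\psi_t)_{t \geq 0}$ is a sequence of measurable functions, and it pulls the arm $A_{t+1} = \psi_t(I_t)$. In the problem $\unu$, the variable $U_0$ has the uniform distribution $\lambda$ on $[0,1]$, and
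\begin{equation}
\label{eq:kernel}
\mbox{given } I_t, \mbox{ the pair } (Y_{t+1},U_{t+1}) \mbox{ has distribution } \nu_{A_{t+1}} \otimes \lambda\,.
\end{equation}
We denote the corresponding expectation by $\E_{\unu}$ and omit $\psi$ from the notation.

\paragraph{Regret.}
Let $N_a(T)$ be the number of rounds $t \leq T$ with $A_t = a$. The regret equals $\sum_a \Delta_a \, \E_{\unu}[N_a(T)]$, so that it is enough to bound numbers of pulls from below.

\paragraph{Divergences.}
We set $\KL(P,Q) = \int \ln(\mathrm{d}P/\mathrm{d}Q) \dd P$ if $P \ll Q$, and $\KL(P,Q) = +\infty$ otherwise. We write $\kl(p,q)$ for the divergence between Bernoulli distributions with parameters $p$ and $q$. Finally,
\[
\Kinf(\nu_a,x,\cD) = \inf \bigl\{ \KL(\nu_a,\nu'_a) : \ \nu'_a \in \cD, \ E(\nu'_a) > x \bigr\}\,.
\]
Our conventions are $\inf \emptyset = +\infty$, $1/\infty = 0$, $1/0 = +\infty$ and $0 \times \infty = 0$.

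\subsection{Earlier proofs: a short literature review.}
\label{sec:review}

The original proofs~\cite{LR,BK} change the measure on a suitable event and control the likelihood ratio by a law of large numbers. Kaufmann, Capp\'e and Garivier~\cite{KCG} condensed the change of measure into an inequality on probabilities of events. Lattimore and Szepesv\'ari~\cite[Theorem~16.2]{LS} combine the chain rule, the Bretagnolle--Huber inequality and two Markov bounds. Fan and Glynn~\cite{FG} give a proof based on the tail of the regret. Balsubramani~\cite{Bal} analyzes what is lost at each step of the standard arguments.

\paragraph{The simplest earlier proof.}
To our knowledge, this is the proof of~\cite{GMS}, whose most compact version is that of Ramdas~\cite[Theorem~1]{Ram}. It compares $\unu$ to a problem $\unu'$ in which arm $a$ is optimal, in six steps.
\begin{enumerate}
\item[(i)] The divergence between the two distributions of $I_T$ is computed by applying the chain rule at each round.
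\item[(ii)] The probability space is enlarged so that $\E[N_a(T)]/T$ becomes the probability of an event.
\item[(iii)] The data-processing inequality is applied to this event.
\item[(iv)] The resulting $\kl$ term is estimated through a bound on the binary entropy.
\item[(v)] The performance of the strategy on $\unu$ controls the first argument of $\kl$.
\item[(vi)] Its performance on $\unu'$ controls the second argument.
\end{enumerate}
Steps (i) and (iii) quote general theorems, whose proofs rest on a factorization of densities and on the identification of the density of an image measure.

We keep the classical alternative $\unu'$ and step (vi). We also keep an induction on the rounds, as in (i), but its step is one line of Jensen's inequality. That induction ends directly with a statement on expectations, so that (ii) and (iii) disappear. Step (iv) becomes the fact that $\ln$ lies above its chords, and (v) is not needed. The only densities that occur are those of a single reward.

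\paragraph{What we borrow.}
The statement of Lemma~\ref{lm:log} is not new: it follows from the chain rule and the variational formula of Donsker and Varadhan~\cite{DV}. Degenne and Serr\'e~\cite[Section~6.2]{DS} state such an inequality for e-variables. Boone and Maillard~\cite[Appendix~C]{BM} use one for Markov decision processes, and apply it to a constant plus an indicator in order to recover a $\kl$ bound. Our induction step is the usual proof of the easy half of the variational formula. Applying that formula one time step at a time is a standard device in large deviations (Dupuis and Ellis~\cite{DE}), and pairing it with a chord bound is familiar in PAC-Bayesian theory (Catoni~\cite{Cat}). Lower bounds on sample sizes by Jensen's inequality go back to Wald~\cite{Wald}.

Our contribution is to observe that this direct induction, together with the choice $G = 1+T-N_a(T)$, is already a complete proof. We have not seen the lower bound derived in this way.

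\subsection{Outline.}

Section~\ref{sec:main} proves the main theorem and can be read without what follows it. Sections~\ref{sec:small} and~\ref{sec:large} deal with small and large horizons. Our Theorems~1--5 imply the theorems of~\cite{GMS} bearing the same numbers, and all definitions are taken from that paper.

\section{A logarithmic inequality, and the general lower bound.}
\label{sec:main}

Given a strategy and two bandit problems $\unu$ and $\unu'$, we let
\[
D_T = \sum_{t=1}^T \E_{\unu}\bigl[ \KL(\nu_{A_t},\nu'_{A_t}) \bigr]
= \sum_{a=1}^K \E_{\unu}[N_a(T)] \, \KL(\nu_a,\nu'_a)\,.
\]

\begin{lemma}
\label{lm:log}
For all $T \geq 0$ and all $G = g(I_T)$, where $g$ is measurable with values in a compact subinterval of $(0,+\infty)$,
\begin{equation}
\label{eq:log}
\E_{\unu}[\ln G] \leq \ln \E_{\unu'}[G] + D_T\,.
\end{equation}
\end{lemma}

\subsection{Proof of the logarithmic inequality~(\ref{eq:log}).}

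We proceed by induction on $T$. For $T=0$ this is Jensen's inequality, as $U_0$ has the same distribution in both problems. Given $G = g(I_T,Y_{T+1},U_{T+1})$, we integrate out the last round under $\unu'$:
\[
H = \iint g(I_T,y,u) \dd\nu'_{A_{T+1}}(y) \dd u\,.
\]
Then $H$ is a function of $I_T$ with the same bounds as $G$, and $\E_{\unu'}[H] = \E_{\unu'}[G]$ by~\eqref{eq:kernel}. If $\KL(\nu_a,\nu'_a)$ is finite and $\rho = \mathrm{d}\nu_a/\mathrm{d}\nu'_a$, then on the event $\{A_{T+1} = a\}$, Jensen's inequality gives
\[
\E_{\unu}[\ln G \,|\, I_T] - \KL(\nu_a,\nu'_a)
= \iint \ln \frac{g(I_T,y,u)}{\rho(y)} \dd\nu_a(y) \dd u
\leq \ln \iint_{\{\rho > 0\}} g(I_T,y,u) \dd\nu'_a(y) \dd u
\leq \ln H\,.
\]
Thus $\E_{\unu}[\ln G \,|\, I_T] \leq \ln H + \KL(\nu_{A_{T+1}},\nu'_{A_{T+1}})$, which is also true where the divergence is infinite. We take expectations under $\unu$ and apply the induction hypothesis to $H$. \qed

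\subsection{Application: the asymptotic bound for arbitrary models.}

\begin{definition}
A strategy is uniformly fast convergent on $\cD$ if $\E_{\unu}[N_a(T)] = o(T^\alpha)$ whenever $\unu$ is a problem in $\cD$, arm $a$ is suboptimal for $\unu$, and $0 < \alpha \leq 1$.
\end{definition}

\begin{theorem}
\label{th:main}
Let $\cD$ be any model and let $\psi$ be uniformly fast convergent on $\cD$. Then every suboptimal arm $a$ of every problem $\unu$ in $\cD$ satisfies
\[
\liminf_{T \to \infty} \, \frac{\E_{\unu}[N_a(T)]}{\ln T} \geq \frac{1}{\Kinf(\nu_a,\mu^\star,\cD)}\,.
\]
\end{theorem}

\begin{proof}
Let $\nu'_a \in \cD$ satisfy $E(\nu'_a) > \mu^\star$ and $\kappa = \KL(\nu_a,\nu'_a) < +\infty$; if there is none, the claimed bound is $0$. Let $\unu'$ be $\unu$ with $\nu_a$ replaced by $\nu'_a$, so that $D_T = \kappa\,\E_{\unu}[N_a(T)]$. We take $G = 1+T-N_a(T)$. By concavity of $\ln$ on $[1,1+T]$, we have $\ln G \geq \bigl(1 - N_a(T)/T\bigr) \ln(1+T)$. Hence~\eqref{eq:log} gives
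\begin{equation}
\label{eq:finite}
\left( \kappa + \frac{\ln(1+T)}{T} \right) \E_{\unu}[N_a(T)]
\geq \ln(1+T) - \ln \Biggl( 1 + \sum_{k \ne a} \E_{\unu'}[N_k(T)] \Biggr).
\end{equation}
All arms $k \ne a$ are suboptimal for $\unu'$, so the last logarithm is $o(\ln T)$. The limit inferior is therefore at least $1/\kappa$, and we optimize over $\nu'_a$.
\end{proof}

This completes the proof of the main theorem. It did not go through the fundamental inequality \cite[Inequality~(6)]{GMS}, but the latter is another instance of~\eqref{eq:log}.

\begin{corollary}
For every $\sigma(I_T)$--measurable $Z$ with values in $[0,1]$, we have $D_T \geq \kl\bigl(\E_{\unu}[Z],\E_{\unu'}[Z]\bigr)$.
\end{corollary}

\begin{proof}
If $p = \E_{\unu}[Z]$ and $q = \E_{\unu'}[Z]$ lie in $(0,1)$, we take $G = Z\,p/q + (1-Z)(1-p)/(1-q)$. Then $\E_{\unu'}[G] = 1$, and $\E_{\unu}[\ln G] \geq \kl(p,q)$ by concavity. Otherwise, we apply this to $\eps + (1-2\eps)Z$ and let $\eps \downarrow 0$, using the lower semicontinuity of $\kl$.
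\end{proof}

\section{Bounds for small horizons.}
\label{sec:small}

Up to a constant factor, the variable used above is $1 - cZ/(1+c)$, with $Z = N_a(T)/T$ and $c = T$. The linear phase corresponds to a small value of $c$.

\begin{lemma}
\label{lm:small}
Let $Z$ be $\sigma(I_T)$--measurable with values in $[0,1]$. If $D_T \leq x \, \E_{\unu}[Z]$ for some $x \in [0,+\infty)$, then
\[
\E_{\unu'}[Z] \leq \bigl( 1 + \sqrt{2x} + x \bigr) \, \E_{\unu}[Z]\,.
\]
\end{lemma}

\begin{proof}
By continuity we may assume that $x > 0$. Let $c = \sqrt{2x} + x$, so that $1 + c \leq \exp\bigl(\sqrt{2x}\bigr)$, and take $G = 1 - cZ/(1+c)$. By concavity, $\ln G \geq -Z \ln(1+c) \geq -Z\sqrt{2x}$. Therefore, by~\eqref{eq:log},
\[
\frac{c}{1+c} \, \E_{\unu'}[Z] \leq - \ln \E_{\unu'}[G] \leq D_T - \E_{\unu}[\ln G] \leq c \, \E_{\unu}[Z]\,. \qedhere
\]
\end{proof}

\subsection{The absolute bound.}

\begin{definition}
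A strategy is smarter than the uniform strategy on $\cD$ if $\E_{\unu}[N_{a^\star}(T)] \geq T/K$ whenever $\unu$ is a problem in $\cD$, arm $a^\star$ is optimal for $\unu$, and $T \geq 1$.
\end{definition}

\begin{theorem}
Let $\psi$ be smarter than the uniform strategy on $\cD$, let $a$ be an arm of a problem $\unu$ in $\cD$, and write $\cK = \Kinf(\nu_a,\mu^\star,\cD)$. For all $T \geq 1$,
\[
\E_{\unu}[N_a(T)] \geq \frac{T/K}{1 + \sqrt{2T\cK} + T\cK} \geq \frac{T}{K} \Bigl( 1 - \sqrt{2T\cK} \Bigr)\,.
\]
In particular, $\E_{\unu}[N_a(T)] \geq T/(2K)$ when $T \leq 1/(4\cK)$.
\end{theorem}

The statement in~\cite{GMS} is the rightmost bound, with the range $T \leq 1/(8\cK)$.

\begin{proof}
For an optimal arm, or if $\cK = +\infty$, the first inequality is immediate. Otherwise, we take $\unu'$ and $\kappa$ as in the proof of Theorem~\ref{th:main}. Lemma~\ref{lm:small} applies to $Z = N_a(T)/T$ with $x = T\kappa$, and $\E_{\unu'}[Z] \geq 1/K$. Optimizing over $\nu'_a$ gives the first inequality. The second one is $1/(1+s+s^2/2) \geq \mathrm{e}^{-s} \geq 1-s$ for $s = \sqrt{2T\cK}$. The last claim follows from $1 + \sqrt{1/2} + 1/4 \leq 2$.
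\end{proof}

\subsection{The relative bound.}

\begin{definition}
A strategy is pairwise symmetric for optimal arms on $\cD$ if, in every problem of $\cD$ in which two optimal arms $j$ and $k$ have the same distribution, the pair $\bigl(N_j(T),N_k(T)\bigr)$ is exchangeable for all $T \geq 1$.
\end{definition}

\begin{theorem}
Let $\psi$ be pairwise symmetric for optimal arms on $\cD$. Let $a$ be a suboptimal arm and $a^\star$ an optimal arm of a problem $\unu$ in $\cD$. For all $T \geq 1$,
\[
\E_{\unu}[N_a(T)] \geq \frac{T}{K}
\qquad \mbox{or} \qquad
\E_{\unu}\!\left[ \frac{\max\{N_a(T),1\}}{\max\{N_{a^\star}(T),1\}} \right]
\geq 1 - 2\sqrt{\frac{2T\,\KL(\nu_a,\nu_{a^\star})}{K}}\,.
\]
The last bound is at least $1/2$ when $T \leq K/\bigl(32\,\KL(\nu_a,\nu_{a^\star})\bigr)$.
\end{theorem}

\begin{proof}
Let $\unu'$ be $\unu$ with $\nu_a$ replaced by $\nu_{a^\star}$. If the first alternative fails, then $D_T \leq d$, where $d = T\,\KL(\nu_a,\nu_{a^\star})/K$. Denote by $Q$ the ratio inside the expectation, and let $V = (1-Q)/(1+Q) \in (-1,1)$. Exchanging the two numbers of pulls turns $V$ into $-V$. Hence, for $s > 0$, the variable $G = \mathrm{e}^{sV}$ satisfies $\E_{\unu'}[G] = \E_{\unu'}[\cosh(sV)] \leq \mathrm{e}^{s^2/2}$. By~\eqref{eq:log},
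\[
\E_{\unu}[V] \leq \inf_{s > 0} \left( \frac{s}{2} + \frac{d}{s} \right) = \sqrt{2d}\,.
\]
We conclude with $Q - (1-2V) = (1-Q)^2/(1+Q) \geq 0$.
\end{proof}

\subsection{The collective bound.}

Let $\cA^\star$ be the set of optimal arms of $\unu$, and let $p = |\cA^\star|/K$. We set
\[
\cK^{\max} = \min_{w} \, \max_{j \in \cA^\star} \KL(\nu_w,\nu_j)\,,
\]
where $w$ ranges over the arms with the smallest expectation.

\begin{definition}
A strategy is monotonic on $\cD$ if, for all problems in $\cD$ and all $T$, the expected total number of pulls of the optimal arms does not decrease when the distributions of the suboptimal arms are replaced by elements of $\cD$ with smaller or equal expectations.
\end{definition}

\begin{theorem}
Let $\psi$ be monotonic and pairwise symmetric for optimal arms on $\cD$. For all problems $\unu$ in $\cD$ and all $T \geq 1$,
\[
\sum_{a \notin \cA^\star} \E_{\unu}[N_a(T)] \geq T \Bigl( 1 - p - p\sqrt{2T\cK^{\max}} - p\,T\cK^{\max} \Bigr)\,.
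\]
Moreover, this sum is at least $T(1-p)/2$ when $T \leq 1/(8p\,\cK^{\max})$.
\end{theorem}

In~\cite{GMS} the last term of the first bound is twice as large, and the second bound is presented as a special case of the first. Substitution alone does not give it when $p$ is large (take $p = 1/2$ and $T\cK^{\max} = 1/4$), so we prove it separately.

\begin{proof}
We may assume that $p < 1$ and $\cK^{\max} < +\infty$. Let $w$ achieve the minimum defining $\cK^{\max}$. As in~\cite{GMS}, we form $\unu^-$ from $\unu$ by giving the distribution $\nu_w$ to all suboptimal arms, and $\unu^0$ by giving it to all arms. Let $n_k = \E_{\unu^-}[N_k(T)]$ and $y = \sum_{a \notin \cA^\star} n_a/T$. By monotonicity, the sum to be bounded is at least $Ty$.

By symmetry, each arm is pulled $T/K$ times on average under $\unu^0$. The variable $Z = \sum_{j \in \cA^\star} N_j(T)/T$ thus has expectation $p$ under $\unu^0$, and $D_T \leq p\,T\cK^{\max}$ for the pair $(\unu^0,\unu^-)$. Lemma~\ref{lm:small} yields $1 - y \leq p\,\bigl(1 + \sqrt{2T\cK^{\max}} + T\cK^{\max}\bigr)$, which is the first bound.

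For the second bound, we fix $a \notin \cA^\star$ and $j \in \cA^\star$, and form $\unu'$ from $\unu^-$ by giving the distribution $\nu_j$ to arm $a$. By symmetry, $G = 1 + \bigl(N_j(T) - N_a(T)\bigr)/(3T)$ has expectation $1$ under $\unu'$. It is a convex combination of $4/3$, $2/3$ and $1$, the first two weights being $N_j(T)/T$ and $N_a(T)/T$. Concavity and~\eqref{eq:log} for the pair $(\unu^-,\unu')$ give
\[
n_j \ln \frac{4}{3} \leq n_a \left( \ln \frac{3}{2} + T\cK^{\max} \right)
= n_a \left( \ln \frac{4}{3} + \ln \frac{9}{8} + T\cK^{\max} \right).
\]
Since $p \ln(9/8) + p\,T\cK^{\max} \leq 1/4 \leq \ln(4/3)$, we get $p\,n_j \leq (1+p)\,n_a$. Averaging over $j$ and $a$ gives $1-y \leq (1+p)\,y/(1-p)$, that is, $y \geq (1-p)/2$.
\end{proof}

\section{A bound for large horizons.}
\label{sec:large}

Inequality~\eqref{eq:finite} holds for every $T \geq 1$, so it only remains to substitute quantitative assumptions into it. We denote by $E(\cD)$ the interior of the set of expectations of the elements of $\cD$.

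\begin{definition}
A model $\cD$ is well behaved if there are functions $\eps_{\cD}$ and $\omega_{\cD}$, with values in $(0,+\infty)$, such that
\[
\Kinf(\nu_a,x+\eps,\cD) \leq \Kinf(\nu_a,x,\cD) + \eps\,\omega_{\cD}(\nu_a,x)
\]
whenever $\nu_a \in \cD$, $x \in E(\cD)$, $x > E(\nu_a)$ and $0 < \eps < \eps_{\cD}(x)$.
\end{definition}

\begin{definition}
A strategy is uniformly super-fast convergent on $\cD$, with constant $C$, if $\E_{\unu}[N_a(T)] \leq C (\ln T)/\Delta_a^2$ whenever $\unu$ is a problem in $\cD$, arm $a$ is suboptimal for $\unu$, and $T \geq 2$.
\end{definition}

\begin{theorem}
Let $\psi$ be uniformly super-fast convergent, with constant $C$, on a well-behaved model $\cD$. Let $a$ be a suboptimal arm of a problem $\unu$ in $\cD$, with $\mu^\star \in E(\cD)$ and $\cK = \Kinf(\nu_a,\mu^\star,\cD) \in (0,+\infty)$. For all $T \geq 2$ and $0 < \eps < \eps_{\cD}(\mu^\star)$,
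\[
\E_{\unu}[N_a(T)] \geq \frac{\ln T}{\cK} \bigl( 1 - (a_T + b_T + c_T) \bigr) - \frac{\ln 2}{\cK}\,,
\]
where
\[
a_T = \frac{\eps\,\omega_{\cD}(\nu_a,\mu^\star)}{\cK}\,, \qquad
b_T = \frac{C \ln T}{T} \sum_{k : \Delta_k > 0} \frac{1}{\Delta_k^2}\,, \qquad
c_T = \frac{\ln \bigl( K C \eps^{-2} \ln T \bigr)}{\ln T}\,.
\]
\end{theorem}

The choice $\eps = (\ln T)^{-4}$ gives \cite[Theorem~5]{GMS}. No case is lost: that statement needs $\mu^\star \in E(\cD)$ for $\eps_{\cD}(\mu^\star)$ to be defined, needs $\cK > 0$ for its condition $a_T < 1$, and is void when $\cK = +\infty$.

\begin{proof}
Since $\Kinf(\nu_a,\mu^\star+\eps,\cD) \leq (1+a_T)\,\cK$, there exists $\nu'_a \in \cD$ with $E(\nu'_a) > \mu^\star + \eps$ and $\kappa = \KL(\nu_a,\nu'_a) < +\infty$. We fix any such $\nu'_a$ and let $m = K C \eps^{-2} \ln T$.

We first note that $m \geq 1$, that is, $c_T \geq 0$. Indeed, some arm is pulled in the first round with probability at least $1/K$. If we give it the distribution $\nu_a$, and give $\nu'_a$ to all other arms, then its gap exceeds $\eps$, so that $1/K \leq C \eps^{-2} \ln T$.

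Now let $\unu'$ be $\unu$ with $\nu_a$ replaced by $\nu'_a$. All arms $k \ne a$ have a gap larger than $\eps$ in $\unu'$, so the last logarithm in~\eqref{eq:finite} is at most $\ln(2m) = c_T \ln T + \ln 2$. Writing $n = \E_{\unu}[N_a(T)] \leq b_T T$, we get
\[
\kappa\,n \geq \left( 1 - \frac{n}{T} \right) \ln T - \ln(2m) \geq (1 - b_T - c_T) \ln T - \ln 2\,.
\]
Taking the infimum over $\nu'_a$, we may replace $\kappa$ by $(1+a_T)\,\cK$. If $\cK n \leq \ln T$, the claim follows by subtracting $a_T \cK n \leq a_T \ln T$. If $\cK n > \ln T$, it holds because $a_T$, $b_T$ and $c_T$ are nonnegative.
\end{proof}

\end{document}
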